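\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=2.5cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ve}{\mathbf v}
\newcommand{\we}{\mathbf w}
\newcommand{\tw}{\tilde{\mathbf w}}
\newcommand{\ze}{\mathbf z}
\newcommand{\no}{\mathbf n}
\newcommand{\sg}{\mathbf g}
\newcommand{\qq}{\mathbf q}
\newcommand{\BB}{\mathbf B}
\newcommand{\UU}{\mathbf U}
\newcommand{\FF}{\mathbf F}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fd}{\mathfrak d}
\newcommand{\cD}{\mathcal D}
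\newcommand{\bc}{\bar c}
\newcommand{\ls}{\lesssim}

\title{Sharp Interface Limit for a Navier--Stokes/Allen--Cahn System\\ with Different Viscosities and Unprepared Initial Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that weak solutions of a Navier--Stokes/Allen--Cahn system with phase-dependent viscosity, in a bounded domain in two or three dimensions, converge to a two-phase Navier--Stokes flow coupled to convective mean curvature flow, as long as the latter stays smooth. The initial data need not be well-prepared. In particular, the initial order parameter may be a fixed $C^2$-function with a non-degenerate zero set, whose energy diverges as the interface thickness $\eps$ tends to zero. The error is $O(\eps)$ for the velocity and, after an initial layer, for the order parameter, and it is $O(\eps^{1/2})$ for the velocity gradient. These rates are optimal. The proof combines a relative energy estimate for different viscosities with an analysis of the generation of the interface in the presence of the flow.
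\end{abstract}

\section{Introduction and Main Result}

The interface between two immiscible fluids can be modelled either as a hypersurface or as a layer of small thickness $\eps>0$ across which an order parameter changes its value. Models of the second kind are convenient for computations. To justify them, one has to show that they reproduce a model of the first kind as $\eps\to0$. Such a result is most useful if it does not require the initial data to be tuned to $\eps$.

Let $\Om\subset\R^d$, $d\in\{2,3\}$, be a bounded smooth domain. We study the system
\begin{alignat}{2}
\p_t\ve_\eps+\ve_\eps\cdot\nabla\ve_\eps-\Div(2\nu(c_\eps)D\ve_\eps)+\nabla p_\eps&=-\eps\Div(\nabla c_\eps\otimes\nabla c_\eps)&\quad&\text{in }\Om\times(0,T_0),\label{ns1}\\
\Div\ve_\eps&=0&&\text{in }\Om\times(0,T_0),\\
\p_tc_\eps+\ve_\eps\cdot\nabla c_\eps&=\Delta c_\eps-\eps^{-2}f'(c_\eps)&&\text{in }\Om\times(0,T_0),\label{ns3}\\
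(\ve_\eps,c_\eps)|_{\p\Om}=(0,-1),\qquad(\ve_\eps,c_\eps)|_{t=0}&=(\ve_{0,\eps},c_{0,\eps}),\label{ns4}
\end{alignat}
which goes back to Liu and Shen \cite{LS}; see also \cite{JLL}. Here $D$ is the symmetric gradient, the viscosity $\nu\colon[-1,1]\to(0,\infty)$ is smooth, and $f$ is a smooth even double well potential with
\begin{equation}\label{f}
f(\pm1)=f'(\pm1)=0<f''(\pm1),\qquad a:=-f''(0)>0,\qquad f'<0\ \text{ on }(0,1).
\end{equation}
An example is $f(c)=\frac18(c^2-1)^2$. Let $\psi(c)=\int_0^c\sqrt{2f}$ and $\sigma=2\psi(1)$. The optimal profile $\theta_0$ is the solution of $\theta_0'=\psi'(\theta_0)$, $\theta_0(0)=0$. With $\nu^\pm=\nu(\pm1)$, the limit system is
\begin{alignat}{2}
\p_t\ve+\ve\cdot\nabla\ve-\nu^\pm\Delta\ve+\nabla p=0,\qquad\Div\ve&=0&\quad&\text{in }\Om^\pm(t),\label{l1}\\
\llbracket\ve\rrbracket=0,\qquad\llbracket2\nu^\pm D\ve-p\mathbf I\rrbracket\no&=-\sigma H\no&&\text{on }\Gamma_t,\label{l2}\\
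V-\no\cdot\ve&=H&&\text{on }\Gamma_t,\label{l3}\\
\ve&=0&&\text{on }\p\Om.\label{l4}
\end{alignat}
Here $\Om$ is the disjoint union of $\Om^\pm(t)$ and $\Gamma_t=\p\Om^+(t)$. The normal $\no$ points into $\Om^+(t)$, and the jump $\llbracket\cdot\rrbracket$, the normal velocity $V$ and the mean curvature $H$ refer to $\no$. Throughout we fix a smooth solution on $[0,T_0]$. This means that $\Gamma_t\subset\Om$ is a smoothly evolving compact hypersurface and that $\ve,p$ are smooth up to the boundary in both phases. For local well-posedness see \cite{AM}. We write $\chi=\pm1$ in $\Om^\pm(t)$, and $d_\Gamma$ for the signed distance to $\Gamma_t$, which is positive in $\Om^+(t)$.

Convergence to \eqref{l1}--\eqref{l4} has been proved by two methods. The first uses matched asymptotic expansions and a spectral estimate, following \cite{dMS2,Chen2}. It was applied to a Stokes/Allen--Cahn system by Abels and Liu \cite{AL}, and to \eqref{ns1}--\eqref{ns4} with $d=2$ by Abels and Fei \cite{AF}. Abels, Fei, Liu and Moser \cite{AFLM} recently treated $d=3$ and obtained estimates in higher norms; see \cite{AFM,AMu} for related models. The results of \cite{AF,AFLM} allow different viscosities, but the initial data must agree with an asymptotic expansion up to $O(\eps^{N+1/2})$ with $N\ge3$.

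The second method is the relative energy method of Fischer, Laux and Simon \cite{FLS}. Hensel and Liu \cite{HL} applied it to weak solutions of \eqref{ns1}--\eqref{ns4} for $d=2,3$, and Abels, Fischer and Moser \cite{AFiM} to vanishing mobilities. Both papers require constant viscosity and small initial relative energy. The case of different viscosities is left open in \cite{HL}. Global convergence to a Brakke flow was shown by Liu and Tonegawa \cite{LT} on the two-dimensional torus, for constant viscosity and for data whose energy converges to the sharp interface energy.

For the scalar Allen--Cahn equation no preparation is necessary, since the equation generates the interface within a time of order $\eps^2|\ln\eps|$ \cite{dMS1,Chen1,AHM}. The proofs use the comparison principle, which the coupled system lacks. We know of no corresponding result for \eqref{ns1}--\eqref{ns4}, even for constant viscosity. We prove one for the following data.

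\begin{ass}\label{ass}
Let $c_{0,\eps}\in C^2(\overline\Om;[-1,1])$ with $c_{0,\eps}=-1$ on $\p\Om$, let $\ve_{0,\eps}\in L^2_\sigma(\Om)$, and let $\ell=\ell_\eps\in[\eps,1]$. We assume, with $\rho_0=|d_\Gamma(\cdot,0)|$ and with $C_0,G,\varphi_0$ independent of $\eps$:
\begin{enumerate}
\item[(A1)] $C_0\,\chi(\cdot,0)c_{0,\eps}\ge\rho_0/(\ell+\rho_0)$ and $|\nabla^jc_{0,\eps}|\le C_0(\ell+\rho_0)^{-j}$ for $j=1,2$ in $\Om$.
\item[(A2)] $c_{0,\eps}=G(\varphi_0/\ell)$ in a fixed neighbourhood of $\Gamma_0$. Here $\varphi_0\in C^2$ satisfies $\varphi_0=0<\p_\no\varphi_0$ on $\Gamma_0$, and $G\in C^3(\R;[-1,1])$ is odd and non-decreasing, has bounded derivatives, and satisfies $G'(0)>0$.
\item[(A3)] $\|\ve_{0,\eps}-\ve(0)\|_{L^2(\Om)}\le C_0\eps$.
\end{enumerate}
\end{ass}

The main example is that of data independent of $\eps$. Take $\ve_{0,\eps}=\ve(0)$ and \emph{any} $c_0\in C^2(\overline\Om;[-1,1])$ with $c_0=-1$ on $\p\Om$, $\pm c_0>0$ in $\Om^\pm(0)$ and $\nabla c_0\ne0$ on $\Gamma_0$. Then the assumption holds with $\ell=1$, $\varphi_0=c_0$ and $G(z)=z$ near $0$, and the initial energy is of order $\eps^{-1}$. The choice $\ell=\eps$ covers layers with a wrong profile and a variable width.

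Weak solutions are defined in Section~\ref{s:weak}. Our main result is:

\begin{thm}\label{main}
Under Assumption~\ref{ass} there are $C,\eps_0>0$ such that, for all $\eps\in(0,\eps_0]$, every weak solution of \eqref{ns1}--\eqref{ns4} satisfies
\begin{align}
\sup_{0\le t\le T_0}\|\ve_\eps(t)-\ve(t)\|_{L^2(\Om)}+\sup_{C\eps^2|\ln\eps|\le t\le T_0}\|c_\eps(t)-\chi(t)\|_{L^1(\Om)}&\le C\eps,\label{m1}\\
\|\nabla(\ve_\eps-\ve)\|_{L^2(\Om\times(0,T_0))}&\le C\eps^{1/2}.\label{m2}
\end{align}
Moreover, the relative energy \eqref{E} satisfies $E(t)\le C\eps^2$ for $\eps^2|\ln\eps|^5\le t\le T_0$.
\end{thm}

The relative energy is that of \cite{FLS,HL}. With the extension $\xi$ of $\no$ and the truncation $\vartheta$ of $d_\Gamma$ from Section~\ref{s:coord}, it reads
\begin{equation}\label{E}
E=\frac12\int_\Om|\ve_\eps-\ve|^2+\underbrace{\int_\Om\Big(\frac\eps2|\nabla c_\eps|^2+\frac{f(c_\eps)}\eps-\xi\cdot\nabla\psi(c_\eps)\Big)}_{=:E_I[c_\eps]}+\underbrace{\int_\Om\big(\psi(\chi)-\psi(c_\eps)\big)\vartheta}_{=:E_B}.
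\end{equation}
The second result is a stability estimate. It does not use Assumption~\ref{ass}.

\begin{thm}\label{stab}
There are $C,\lambda_1>0$ such that every weak solution with $E(0)+\eps^2\le\lambda_1^2$ satisfies
\[
\sup_{0\le t\le T_0}\Big(E(t)+\|c_\eps(t)-\chi(t)\|_{L^1(\Om)}^2\Big)+\|\nabla(\ve_\eps-\ve)\|_{L^2(\Om\times(0,T_0))}^4\le C\big(E(0)+\eps^2\big).
\]
\end{thm}

Finally, the rates in Theorem~\ref{main} cannot be improved. Let $\sg$ be the shear stress on the interface, i.e., the tangential part of $2\nu^\pm D\ve\,\no$. By \eqref{l2} it is the same on both sides. Put
\[
\kappa=\int_\R\Big(\frac1{\nu(\theta_0(\rho))}-\frac1{\nu(\sgn\rho)}\Big)d\rho .
\]

\begin{thm}\label{opt}
In the situation of Theorem~\ref{main} there is $k>0$ such that for small $\eps$:
\begin{enumerate}
\item[(i)] $\|c_\eps(t)-\chi(t)\|_{L^1(\Om)}\ge k\eps$ for $\eps^2|\ln\eps|^5\le t\le T_0$.
\item[(ii)] If $\sg\not\equiv0$ and $\nu$ is not constant, then $\|\nabla(\ve_\eps-\ve)\|_{L^2(\Om\times(0,T_0))}\ge k\eps^{1/2}$.
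\item[(iii)] If $\sg(\cdot,0)\not\equiv0$ and $\kappa\ne0$, then $\|\ve_\eps-\ve\|_{L^2(\Om\times(0,T_0))}\ge k\eps$.
\end{enumerate}
\end{thm}

\begin{rem}
If $\nu$ is affine and $\nu^+\ne\nu^-$, then $\kappa<0$ by convexity of $1/\nu$. If $1/\nu$ is affine, then $\kappa=0$. The influence of the interpolation of the viscosities on the accuracy is known from computations, cf.\ \cite{RPSN}.
\end{rem}

\begin{rem}
The data of \cite{AF,AFLM} satisfy $E(0)=O(\eps^2)$. Hence Theorem~\ref{stab} applies to them and gives the same order $\eps$ for the distance to the limit. Those papers also approximate the solution to higher order by an asymptotic expansion, which we do not do. The mobility is constant throughout.
\end{rem}

Two difficulties have to be overcome. The first is that $\nabla\ve$ jumps across $\Gamma_t$. The usual relative energy inequality therefore contains $\|\nu(c_\eps)-\nu(\chi)\|_{L^2}^2$, which is of order $\sqrt E+\eps$ instead of $E+\eps^2$. By Theorem~\ref{opt}(ii) this loss is real. We add to $\ve$ a field that moves the kink to the diffuse interface. The idea of such a compensation field, built from a mollified height function, is due to Fischer and Hensel \cite{FH} in a sharp interface setting. Height functions for phase fields also appear in \cite{AFiM}. Our height function is an integral of $\psi(c_\eps)$ along normal lines, and its time derivative is controlled by the Allen--Cahn dissipation.

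The second difficulty is the initial layer, in which perturbations of $c_\eps$ are amplified by a factor of up to about $\eps^{-1}$ while the velocity lies only in the energy space. We compare $c_\eps$ with the solution $\bc$ of \eqref{ns3} with $\ve$ in place of $\ve_\eps$. To $\bc$ the comparison principle applies. It shows that $\bc$ is locally almost planar, so its capillary force is almost a gradient. This keeps the velocity error so small that the amplification does no harm.

Section~2 contains preliminaries. In Section~3 we construct the corrected velocity and analyse $\bc$. The theorems are proved in Section~4. The appendix treats two one-dimensional problems.

\section{Preliminaries}

We write $\|\cdot\|$ for the norm of $L^2(\Om)$, and $\int$ without a domain or differential for the integral over $\Om$. The constants $C$ and $k$ are positive, may change from line to line, and do not depend on $\eps$, $\ell$, $t$, the weak solution, or the parameter $\lambda$ below. The notation $A\ls B$ means $A\le CB$. The parameter $\eps$ is always sufficiently small.

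\subsection{Coordinates}\label{s:coord}

Let $\Sigma=\Gamma_0$. By \eqref{l3}, the flow of $\ve+H\no$ defines diffeomorphisms $X_0(\cdot,t)\colon\Sigma\to\Gamma_t$. Fix $\delta\in(0,\frac12)$ so small that
\[
X(r,s,t)=X_0(s,t)+r\no(s,t),\qquad|r|<3\delta,\ s\in\Sigma,
\]
parametrizes the tubular neighbourhood $\Gamma_t(3\delta)\Subset\Om$. There we identify functions of $(x,t)$ with functions of $(r,s,t)$. Thus $r=d_\Gamma$, $\no=\nabla r$, $dx=J\,dr\,ds$ with a smooth $J>0$, and $\Delta r=-H$ on $\Gamma_t$. Integrals in $r$ are over $(-2\delta,2\delta)$ unless stated otherwise. Interpolation in $r$ gives
\begin{equation}\label{trace}
\|u\|_{2,\infty}^2:=\int_\Sigma\sup_{|r|<2\delta}|u|^2\,ds\ls\|u\|\,\|u\|_{H^1(\Om)}.
\end{equation}

Let $\zeta\in C_c^\infty((-2\delta,2\delta);[0,1])$ be even with $\zeta=1$ on $[-\delta,\delta]$. Put $\eta(r)=(1-r^2)\zeta(r)$ and $\xi=\eta(r)\no$. Let $\vartheta$ be a smooth, odd, non-decreasing function of $d_\Gamma$ that equals $r$ for $|r|\le\delta$ and is constant for $d_\Gamma\ge2\delta$. Let $\BB$ be a smooth field, compactly supported in $\Gamma_t(3\delta)$, with $\BB\circ X=\p_tX$ for $|r|\le2\delta$. In $\Gamma_t(2\delta)$ the operator $D_t=\p_t+\BB\cdot\nabla$ is then the time derivative at fixed $(r,s)$. We have
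\begin{equation}\label{calib}
\begin{gathered}
D_t\vartheta=0,\qquad\xi\cdot D_t\xi=0,\qquad D_t\xi+(\nabla\BB)^T\xi=0,\\
|\ve-\BB-\xi\Div\xi|\ls|\vartheta|,\qquad\vartheta^2\ls1-|\xi|^2\ls\vartheta^2,
\end{gathered}
\end{equation}
where $(\nabla\BB)_{ij}=\p_j\BB_i$. The first line follows from $D_tr=0$ and the gradient of this identity. The first bound in the second line holds because its left-hand side is Lipschitz and vanishes on $\Gamma_t$.

\subsection{Weak Solutions}\label{s:weak}

Let $V_\sigma=H^1_0(\Om)^d\cap L^2_\sigma(\Om)$. We write $c=c_\eps$ and
\[
\mu=-\eps\Delta c+\tfrac1\eps f'(c),\qquad e_\eps=\tfrac\eps2|\nabla c|^2+\tfrac1\eps f(c),\qquad\mathcal E=\int\big(\tfrac12|\ve_\eps|^2+e_\eps\big).
\]
A \emph{weak solution} is a pair with $|c|\le1$ and
\[
\ve_\eps\in C_w([0,T_0];L^2_\sigma)\cap L^2(0,T_0;V_\sigma),\qquad c+1\in C_w([0,T_0];H^1_0)\cap L^2(0,T_0;H^2),
\]
which attains the initial data, solves \eqref{ns3} almost everywhere, solves \eqref{ns1} against divergence free test fields, and satisfies the energy inequality
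\begin{equation}\label{defect}
\fd(t):=\mathcal E(0)-\mathcal E(t)-\int_0^t\!\!\int\big(2\nu(c)|D\ve_\eps|^2+\tfrac1\eps\mu^2\big)\ge0\qquad\text{for all }t\in[0,T_0].
\end{equation}
Smooth solutions are weak solutions. For the construction of weak solutions see \cite{JLL} and the remark following Theorem~1.1 in \cite{AFiM}.

By the Gagliardo--Nirenberg inequalities, $\nabla c\in L^4(L^4)$ and $\ve_\eps\in L^{8/3}(L^4)$. Hence $\p_tc\in L^{8/5}(L^2)$, and \eqref{ns1} may be tested with fields in $W^{1,1}(L^2)\cap L^\infty(V_\sigma)$. The sum $\mathcal E+\fd$ is absolutely continuous, and so $E^+:=E+\fd$ is continuous. We will use
\begin{equation}\label{stress}
\mu\nabla c=\Div(e_\eps\mathbf I-\eps\nabla c\otimes\nabla c)
\end{equation}
and the weak form of \eqref{l1}--\eqref{l2}:
\begin{equation}\label{weaklim}
\int(\p_t\ve+\ve\cdot\nabla\ve)\cdot\we+\int2\nu(\chi)D\ve:D\we=\sigma\int_{\Gamma_t}H\no\cdot\we\qquad\text{for all }\we\in V_\sigma.
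\end{equation}

\subsection{The Relative Energy and the Height Function}

By \eqref{f}, $\psi$ is smooth on $[-1,1]$ and $\psi'(c)$ is comparable to $1-c^2$. Hence $\Phi:=\psi(\chi)-\psi(c)$ has the sign of $\chi$, and $|\Phi|$ is comparable to $|c-\chi|^2$. With $\qq:=\eps\nabla c-\psi'(c)\xi$ we have
\begin{equation}\label{coerc}
e_\eps-\xi\cdot\nabla\psi(c)=\frac{|\qq|^2+(1-|\xi|^2)\psi'(c)^2}{2\eps},\qquad\text{so that}\quad\int\vartheta^2e_\eps\ls E_I[c].
\end{equation}
Define
\[
m=\mu+\psi'(c)\Div\xi,\qquad\cD=\tfrac1\eps\|m\|^2,\qquad Z_0=(\ve-\BB)\cdot\nabla c-\tfrac1\eps\psi'(c)\Div\xi,\qquad Z=\tfrac1\eps m+Z_0 .
\]
By \eqref{calib}, $Z_0=\eps^{-1}\big(\xi\cdot\qq-(1-|\xi|^2)\psi'(c)\big)\Div\xi+O(|\vartheta||\nabla c|)$. Therefore
\begin{equation}\label{Z}
\eps\|Z_0\|^2\ls E,\qquad\eps\|Z\|^2\ls\cD+E.
\end{equation}
Since $D_t\chi=0$, equation \eqref{ns3} gives
\begin{equation}\label{Phi}
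D_t\Phi=\psi'(c)Z+(\ve_\eps-\ve)\cdot\nabla\psi(c).
\end{equation}
The height function and the relative energy on a normal line are
\[
h(s,t)=\frac1\sigma\int\zeta\,\Phi\,dr,\qquad\fe(s,t)=\int\Big(\frac{|\qq|^2+r^2\psi'(c)^2}\eps+|r||\Phi|\Big)dr .
\]
Note that $\int_\Sigma\fe\,ds\ls E$.

\begin{lem}\label{line}
For every $t$ and almost every $s\in\Sigma$,
\begin{gather}
\int e_\eps\,dr\ls1+\fe,\qquad h^2\ls\Big(\int|\Phi|\,dr\Big)^2\ls\int|r||\Phi|\,dr,\qquad|\nabla_sh|\ls\fe^{1/2}+\fe,\label{line1}\\
\int\big|c-\theta_0\big(\tfrac{r-h}\eps\big)\big|^2dr\ls\fe+\eps^2.\label{line2}
\end{gather}
\end{lem}

\begin{proof}
The first bound follows from \eqref{coerc} and $\int\eta\,\p_r\psi(c)\,dr=-\int\eta'\psi(c)\,dr$. The second follows from $|\Phi|\le\sigma$. The derivatives of $X$ in $s$ are orthogonal to $\no$, so $|\nabla_s\psi(c)|\ls\psi'(c)|\qq|/\eps$. The Cauchy--Schwarz inequality and the first bound then give the third.

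For \eqref{line2} we may assume that $\fe$ is below a small fixed constant. Then $c$ has a zero $r_1\in(-\frac\delta2,\frac\delta2)$, since otherwise $\int|r||\Phi|\,dr\ge k$. We have
\[
\eps\p_rc=\psi'(c)+\tilde q,\qquad\tilde q=\qq\cdot\no-(1-\eta)\psi'(c),\qquad\int\tilde q^2\,dr\ls\eps\fe .
\]
In particular $\p_r\psi(c)\ge-\tilde q^2/(4\eps)$. Hence $c\ge-\frac12$ for $r\ge r_1$, and $c\le\frac12$ for $r\le r_1$.

Let $\theta=\theta_0(\frac{r-r_1}\eps)$ and $u=c-\theta$. Then $u(r_1)=0$ and $\eps\p_ru=\alpha u+\tilde q$, where $\alpha=\int_0^1\psi''(\theta+yu)\,dy$ is bounded. For $\theta=1$ and $c\in[-\frac12,1]$ this difference quotient of $\psi'$ is negative. By compactness, $\alpha\le-k$ for $r\ge r_1+C\eps$. Likewise $\alpha\ge k$ for $r\le r_1-C\eps$. Variation of constants gives
\[
|u(r)|\ls\eps^{-1}\int e^{-k|r-r'|/\eps}|\tilde q(r')|\,dr',\qquad\text{hence}\quad\int u^2\,dr\ls\eps\fe .
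\]
It follows that
\[
\int|\psi(c)-\psi(\theta)|\,dr\ls\int\big(\psi'(\theta)|u|+u^2\big)dr\ls\eps\fe^{1/2}+\eps\fe\ls\eps^2+\fe .
\]
Since $\psi\circ\theta_0$ is odd, $\int\zeta(\psi(\chi)-\psi(\theta))\,dr=\sigma r_1+O(e^{-k/\eps})$. Thus $|h-r_1|\ls\fe+\eps^2$. We conclude with the inequality
\begin{equation}\label{shift}
\int_\R\big|\theta_0\big(\tfrac{r-h}\eps\big)-\theta_0\big(\tfrac{r-h'}\eps\big)\big|^2dr\le4|h-h'|,
\end{equation}
which holds because $\theta_0$ is monotone with values in $(-1,1)$.
\end{proof}

\subsection{Mollification and the Stokes Projection}

For small $\lambda>0$ let $S_\lambda$ be the mollifier on $\Sigma$ obtained by splitting a function with a fixed partition of unity and convolving each piece in a chart at scale $\lambda$. Both $S_\lambda$ and its adjoint $S_\lambda^*$ are uniformly bounded on $L^2(\Sigma)$ and $H^1(\Sigma)$. Since $\dim\Sigma\le2$, the standard estimates for convolutions give
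\begin{gather}
\|S_\lambda\phi-\phi\|_{L^1}\ls\lambda\|\phi\|_{W^{1,1}},\qquad\lambda\|S_\lambda^*\phi\|_{L^\infty}\ls\|\phi\|_{L^2},\label{mol1}\\
\|S_\lambda\phi\|_{H^1}+\lambda\|S_\lambda\phi\|_{W^{1,\infty}}\ls\|\phi_1\|_{L^2}+\lambda^{-1}\|\phi_2\|_{L^1}\quad\text{if }|\phi|+|\nabla_s\phi|\le\phi_1+\phi_2.\label{mol2}
\end{gather}

Let $\Pi\colon H_0^1(\Om)^d\to V_\sigma$ be the projection that is orthogonal for the Dirichlet inner product. Then $\Pi\ze_0-\ze_0$ solves the Stokes system with zero force, zero boundary values and divergence $-\Div\ze_0$. The $L^p$-theory of the Stokes system \cite[Section IV.6]{Galdi} yields
\begin{equation}\label{Pi}
\|\Pi\ze_0-\ze_0\|_{W^{1,p}}\ls\|\Div\ze_0\|_{L^p},\qquad p=2,4.
\end{equation}
If $\mathbf y\in V_\sigma$ solves $-\Delta\mathbf y+\nabla\pi=\we$, then $\int\Pi\ze_0\cdot\we=\int\nabla\ze_0:\nabla\mathbf y=-\int\ze_0\cdot\Delta\mathbf y$. Thus $\Pi^*\we=-\Delta\mathbf y$. By $H^2$- and $H^3$-regularity for the Stokes system, $\Pi^*$ is bounded on $L^2(\Om)^d$ and on $H^1(\Om)^d$. In particular $\Pi$ extends to a bounded operator on $L^2(\Om)^d$.

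\subsection{Spectral Estimate}

Let $c_A=\chi+\zeta(r)(\theta_0(r/\eps)-\chi)$ and $Q(u)=\int(|\nabla u|^2+\eps^{-2}f''(c_A)u^2)$. We only need the following weak form of the estimate in \cite{dMS2,Chen2}.

\begin{lem}\label{spec}
For all $u\in H^1_0(\Om)$ we have $Q(u)\ge-C\eps^{-1}\|u\|^2$.
\end{lem}

\begin{proof}
Let $\mathbf b=\eps^{-1}\zeta\psi''(\theta_0(r/\eps))\no$. Since $f''=(\psi'')^2+\psi'\psi'''$, and since $\theta_0(r/\eps)-\chi$ is exponentially small for $|r|\ge\delta$, we have $\Div\mathbf b+|\mathbf b|^2\le\eps^{-2}f''(c_A)+C\eps^{-1}$. Now use $0\le\|\nabla u-u\mathbf b\|^2=\int(|\nabla u|^2+(\Div\mathbf b+|\mathbf b|^2)u^2)$.
\end{proof}

\section{Construction of the Approximate Solutions}

\subsection{The Corrected Velocity}

Let $\lambda\ge\eps$ be small, and let $I$ be a time interval on which $E\le\lambda^2$. Put
\[
b(r,h)=\frac1{\nu(\theta_0(\frac{r-h}\eps))}-\frac1{\nu(\sgn r)},\qquad\beta(r,h)=\int_{-\infty}^rb(r',h)\,dr',
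\]
and define
\[
h_\lambda=S_\lambda h,\qquad\ze_0=\zeta(r)\,\beta(r,h_\lambda(s,t))\,\sg(s,t),\qquad\ze=\Pi\ze_0 .
\]

\begin{thm}\label{corr}
We have $\ze\in W^{1,1}(I;L^2)\cap L^\infty(I;V_\sigma)$, and on $I$
\begin{equation}\label{z1}
\|\ze\|\ls E_B^{1/2}+\eps,\qquad\|\ze\|_{L^\infty}\ls1,\qquad\|\ze\|_{2,\infty}+\|\ze-\ze_0\|_{H^1}+\|\nabla\ze\|^2+\|c-\chi\|_{L^1}\ls\lambda .
\end{equation}
Moreover, for almost every $t\in I$ and all $\we\in V_\sigma$,
\begin{align}
\Big|\int\big(2\nu(c)D(\ve+\ze)-2\nu(\chi)D\ve\big):D\we\Big|&\ls\lambda\|\nabla\we\|,\label{z2}\\
\Big|\int\p_t\ze\cdot\we\Big|&\ls\lambda\|\nabla\we\|+\cD^{1/2}\|\we\|.\label{z3}
\end{align}
\end{thm}

\begin{proof}
\emph{Step 1: Proof of \eqref{z1}.} Let $\varrho=|h_\lambda|+|\nabla_sh_\lambda|+\eps$. By \eqref{line1} we have $|h|+|\nabla_sh|\ls\fe^{1/2}+\fe$, where $\int_\Sigma\fe\,ds\ls\lambda^2$. Hence \eqref{mol1} and \eqref{mol2} give
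\begin{equation}\label{rho}
\|\varrho\|_{L^2(\Sigma)}\ls\lambda,\qquad\varrho\ls1,\qquad\|h-h_\lambda\|_{L^1(\Sigma)}\ls\lambda^2.
\end{equation}
Let $c_*=\theta_0(\frac{r-h_\lambda}\eps)$ in $\Gamma_t(2\delta)$ and $c_*=\chi$ elsewhere. From \eqref{line2}, \eqref{shift}, \eqref{rho} and the bound on $E_B$ we get the first of the following estimates. The other two follow from the exponential decay of $1-|\theta_0|$:
\begin{equation}\label{cstar}
\|c-c_*\|\ls\lambda,\qquad\int|c_*-\chi|\,dr\ls\varrho,\qquad\int|r||c_*-\chi|\,dr\ls\varrho^2 .
\end{equation}
In particular $\|c-\chi\|_{L^1}\ls\lambda$.

We have $|\beta(r,h_\lambda)|\ls|h_\lambda|+\eps$, and $\p_h\beta=1/\nu^--1/\nu(c_*)$ is bounded. Since $\sg\cdot\no=0$, it follows that
\begin{equation}\label{gradz}
\nabla\ze_0=\zeta b\,\sg\otimes\no+O(\varrho),\qquad\Div\ze_0=O(\varrho).
\end{equation}
By \eqref{Pi}, $\ze-\ze_0$ is $O(\lambda)$ in $H^1$ and $O(1)$ in $W^{1,4}\subset L^\infty$. Furthermore,
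\[
\|\ze\|\ls\|\ze_0\|\ls\|h\|_{L^2(\Sigma)}+\eps\ls E_B^{1/2}+\eps
\]
by \eqref{line1}, and $\int b^2\,dr\ls\varrho$ by \eqref{cstar}. Together with \eqref{trace} this proves \eqref{z1}. The regularity in time follows from $\p_tc\in L^{8/5}(L^2)$.

\emph{Step 2: Proof of \eqref{z2}.} We may replace $\ze$ by $\ze_0$, because $\|\ze-\ze_0\|_{H^1}\ls\lambda$. As $D(\ve+\ze_0)$ is bounded, \eqref{cstar} then allows us to replace $\nu(c)$ by $\nu(c_*)$. The resulting integrand vanishes outside $\Gamma_t(2\delta)$.

The tangential derivatives of $\ve$ do not jump across $\Gamma_t$. Since $\Div\ve=0$, neither does $\no\cdot D\ve\,\no$. Hence, in $\Gamma_t(2\delta)$,
\[
2D\ve=\frac{\sg\otimes\no+\no\otimes\sg}{\nu(\chi)}+A+O(|r|),
\]
where $A=A(s,t)$ is smooth and symmetric and $A\no=\alpha\no$ with a scalar $\alpha$. Let $\tilde\nu=\nu(c_*)-\nu(\chi)$. Then $\nu(c_*)b=-\tilde\nu/\nu(\chi)$, so the shear terms cancel by \eqref{gradz}. Using $1-\zeta\ls|r|$, we obtain
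\[
2\nu(c_*)D(\ve+\ze_0)-2\nu(\chi)D\ve=\zeta\tilde\nu A+O\big(|r||c_*-\chi|+\varrho\big).
\]
The remainder is $O(\lambda)$ in $L^2$ by \eqref{rho} and \eqref{cstar}.

Because $\Div\we=0$, we may replace $A$ by $\tilde A=A-\alpha\mathbf I$, which satisfies $\tilde A\no=0$. Thus $\Div(\zeta\tilde\nu\tilde A)$ involves only tangential derivatives of $\tilde\nu$, and the jump of $\tilde\nu$ does not contribute. Consequently
\[
\int|\Div(\zeta\tilde\nu\tilde A)|\,dr\ls\int\Big(|c_*-\chi|+\frac{|\nabla_sh_\lambda|}\eps\,\theta_0'\big(\tfrac{r-h_\lambda}\eps\big)\Big)dr\ls\varrho .
\]
Integration by parts gives $|\int\zeta\tilde\nu\tilde A:\nabla\we|\ls\|\varrho\|_{L^2(\Sigma)}\|\we\|_{2,\infty}\ls\lambda\|\nabla\we\|$.

\emph{Step 3: Proof of \eqref{z3}.} For $\phi\in H^1(\Sigma)\cap L^\infty(\Sigma)$ put $\tilde\phi=\zeta\phi/(\sigma J)$. By \eqref{Phi},
\[
\int_\Sigma\phi\,\p_th\,ds=\int\psi'(c)Z\tilde\phi-\int\psi(c)(\ve_\eps-\ve)\cdot\nabla\tilde\phi .
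\]
By \eqref{line1}, $\eps^{-1}\|\psi'(c)\tilde\phi\|^2\ls\int_\Sigma(1+\fe)\phi^2\,ds$. With \eqref{Z} we obtain
\begin{equation}\label{dth}
\Big|\int_\Sigma\phi\,\p_th\,ds\Big|\ls(\cD^{1/2}+\lambda)\big(\|\phi\|_{L^2}+\lambda\|\phi\|_{L^\infty}\big)+\lambda\|\phi\|_{H^1}.
\end{equation}
Now let $\mathbf W=\Pi^*\we$. Then $\int\p_t\ze\cdot\we=\int\p_t\ze_0\cdot\mathbf W$, and
\[
\p_t\ze_0=-\BB\cdot\nabla\ze_0+\zeta\beta\,\p_t\sg+\zeta\,\p_h\beta\,(S_\lambda\p_th)\,\sg .
\]
After an integration by parts in the first term, the first two terms contribute at most $C\lambda\|\mathbf W\|_{H^1}\ls\lambda\|\nabla\we\|$. The third contributes $\int_\Sigma\p_th\,S_\lambda^*\phi\,ds$, where $\phi=\int\zeta\,\p_h\beta\,\sg\cdot\mathbf W\,J\,dr$. Clearly $\|\phi\|_{L^2}\ls\|\we\|$. Since $\int|\nabla_s\p_h\beta|\,dr\ls|\nabla_sh_\lambda|\ls1$, we also have
\[
\|\phi\|_{H^1}\ls\|\mathbf W\|_{H^1}+\|\mathbf W\|_{2,\infty}\ls\|\nabla\we\|.
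\]
We apply \eqref{dth} to $S_\lambda^*\phi$ and use \eqref{mol1}. This gives \eqref{z3}.
\end{proof}

\subsection{The Order Parameter in the Initial Layer}

Let Assumption~\ref{ass} hold, and let $\bc$ solve
\begin{equation}\label{cbar}
\p_t\bc+\ve\cdot\nabla\bc=\Delta\bc-\eps^{-2}f'(\bc),\qquad\bc|_{\p\Om}=-1,\qquad\bc|_{t=0}=c_{0,\eps}.
\end{equation}
Then $|\bc|\le1$ and $\bc\in W^{2,1}_p(\Om\times(0,T_0))$ for all $p<\infty$. For $\gamma\in(0,1)$, to be fixed in Section~\ref{s:layer}, we put
\[
\Lambda=|\ln\eps|,\qquad t_\eps=\eps^2\Lambda^5,\qquad\tau=\frac t{\eps^2},\qquad\tau_1=\frac{1+\gamma}a\ln\frac\ell\eps,\qquad\FF=\eps(\Delta\bc\,\nabla\bc-\nabla^2\bc\,\nabla\bc).
\]
Up to a gradient, $-\FF$ is the capillary force of $\bc$. The expression defining $\FF$ vanishes for planar functions, i.e., functions of a single linear coordinate.

\begin{thm}\label{layer}
For $0\le t\le t_\eps$ we have
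\begin{gather}
\|\nabla\bc(t)\|_{L^\infty}\ls\min\{\eps^{-1},\Lambda^5\ell^{-1}e^{a\tau}\},\label{b1}\\
\|\bc(t)-c_A(t)\|_{L^\infty}\ls e^{-k(\tau-\tau_1)}+\eps\Lambda^{10},\label{b2}\\
\int_0^{t_\eps}\big(\|\bc-\chi\|^2+t_\eps\|\FF\|^2\big)dt\ls\eps^2.\label{b3}
\end{gather}
The constant in \eqref{b1} is independent of $\gamma$. Moreover, there are $t_0\ls\eps^2\Lambda$ and $t_*\in[t_0,t_\eps]$ with
\begin{equation}\label{b4}
\sup_{t_0\le t\le t_\eps}\|\bc(t)-c_A(t)\|^2\ls\eps^3\Lambda^5,\qquad E_I[\bc](t_*)\ls\eps^2 .
\end{equation}
\end{thm}

\begin{proof}
\emph{Step 1: Two local tools.} Let $N\in[\Lambda,\Lambda^5]$, $R=K\eps N$ with a large fixed $K$, and $x_0\in\overline\Om$. We consider times $t\le\eps^2N$.

Suppose that $c^+$ is a supersolution of the equation in \eqref{cbar} on $B_R(x_0)\cap\Om$, with values in $[-1,1]$, and that $c^+\ge\bc$ at $t=0$ and on $B_R(x_0)\cap\p\Om$. We claim that
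\begin{equation}\label{loc}
\bc\le c^++\eps^4\qquad\text{in }B_{R/2}(x_0)\cap\Om .
\end{equation}
Indeed, with $L=\max_{[-1,1]}|f''|$, the function
\[
2\exp\Big((L+d+2)\tau+\eps^{-1}\big(\sqrt{\eps^2+|x-x_0|^2}-R\big)\Big)
\]
is a supersolution for $\p_t+\ve\cdot\nabla-\Delta-L\eps^{-2}$ and is at least $2$ on $\p B_R(x_0)$. So it dominates $\bc-c^+$. On $B_{R/2}(x_0)$ it is at most $\eps^4$ if $K$ is large. The analogous statement holds for subsolutions. We also take $K$ so large that $|c_A-\chi|\le\eps^4$ for $|d_\Gamma|\ge R$.

The second tool is the local $W^{2,1}_p$-estimate \cite[Chapter IV, \S10]{LSU} with $p>d+2$, rescaled to the cylinders $Q_j=(B_{j\eps}(x_0)\cap\Om)\times((t-j^2\eps^2)_+,t)$. Suppose that $\phi=0$ on the part of $\p Q_2$ lying in the lateral boundary of $\Om\times(0,T_0)$, and that
\[
|\phi|+\eps^2|\p_t\phi+\ve\cdot\nabla\phi-\Delta\phi|\le M\ \text{ in }Q_2,\qquad\eps|\nabla\phi(\cdot,0)|+\eps^2|\nabla^2\phi(\cdot,0)|\le M\ \text{ in }B_{2\eps}(x_0)\cap\Om .
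\]
Then
\begin{equation}\label{P}
\eps\sup_{Q_1}|\nabla\phi|+\eps^2\Big(\eps^{-d-2}\int_{Q_1}|\nabla^2\phi|^2\Big)^{1/2}\ls M.
\end{equation}
The choice $\phi=\bc+1$ gives $|\nabla\bc|\ls\eps^{-1}$.

\emph{Step 2: Comparison with spatially constant solutions.} Write $\rho_0=\rho_0(x_0)$. Let $y^-$ and $y^+$ be the infimum and supremum of $c_{0,\eps}$ on $B_R(x_0)\cap\Om$, and let $Y$ be the flow from Lemma~\ref{ode}. If the ball meets $\p\Om$, then $Y(\tau,y^-)\equiv-1$. Hence \eqref{loc} gives
\[
Y(\tau,y^-)-\eps^4\le\bc\le Y(\tau,y^+)+\eps^4\qquad\text{in }B_{R/2}(x_0)\cap\Om .
\]
By (A1), $y^+-y^-\ls R/\ell$. If $\rho_0\ge2R$, then $y^+-y^-\ls R/(\ell+\rho_0)$, both $y^\pm$ have the sign of $\chi(x_0,0)$, and $|y^\pm|\ge k\rho_0/(\ell+\rho_0)$. By Lemma~\ref{ode} and (A1), the function $\phi=\bc-Y(\tau,y^-)$ therefore satisfies \eqref{P} with
\[
M\ls\min\{e^{a\tau}R/\ell,\ R/\rho_0\}.
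\]
For $N=\Lambda^5$ this proves \eqref{b1}, and it also gives
\begin{equation}\label{Fout}
\eps^{-d-2}\int_{Q_1}|\FF|^2\ls\eps^{-4}M^4\ls\Lambda^{20}\rho_0^{-4}.
\end{equation}
If $\rho_0\ge2R$, then $|d_\Gamma(x_0,t)|\ge R$ and $\chi(x_0,t)=\chi(x_0,0)$, because $t\ll R$. So Lemma~\ref{ode} yields
\begin{equation}\label{outer}
|\bc-\chi|(x_0,t)\ls\min\Big\{1,\exp\Big(-k\Big(\tau-\frac{1+\gamma}a\ln\frac{\ell+\rho_0}{\rho_0}\Big)\Big)\Big\}+\eps^4\ls e^{-k(\tau-\tau_1)}+\eps^4 .
\end{equation}
Integrating the square of the first bound, we find
\[
\int_0^{t_\eps}\|\bc-\chi\|^2dt\ls t_\eps R+\eps^2\int(1+|\ln\rho_0|)\ls\eps^2 .
\]

\emph{Step 3: Comparison with planar solutions.} Let $\rho_0\le\eps^{1/2}$. Put $P=|\nabla\varphi_0(x_0)|$ and $l(x)=\varphi_0(x_0)+\nabla\varphi_0(x_0)\cdot(x-x_0)$. Let $\Theta$ be as in Lemma~\ref{oned}, and set
\[
c^\flat=\Theta\Big(\tau,\frac{l(x)}{P\eps}\Big),\qquad c^\pm=\Theta\Big(\tau,\frac{l(x)}{P\eps}\pm\frac{CR^2+\|\ve\|_{L^\infty}t}\eps\Big).
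\]
Since $\p_\rho\Theta\ge0$, the function $c^+$ is a supersolution and $c^-$ is a subsolution. Since $|\varphi_0-l|\ls R^2$ on $B_R(x_0)$, they enclose $c_{0,\eps}$ there at $t=0$ if $C$ is large. Hence \eqref{loc} gives
\begin{equation}\label{planar}
|\bc-c^\flat|\ls R^2/\eps\ls\eps N^2\qquad\text{in }B_{R/2}(x_0).
\end{equation}
Let $\phi=\bc-c^\flat$. On $B_{2\eps}(x_0)$ we have $|\varphi_0-l|\ls\eps^2$ and $|\nabla(\varphi_0-l)|\ls\eps$. As $\ell\ge\eps$, this implies $\eps|\nabla\phi|+\eps^2|\nabla^2\phi|\ls\eps$ there at $t=0$. Also $\eps^2|\ve\cdot\nabla c^\flat|\ls\eps$. So \eqref{P} holds with $M\ls\eps N^2$.

Because $c^\flat$ is planar,
\[
|\FF|\ls\eps\big(|\nabla\phi||\nabla^2c^\flat|+|\nabla\bc||\nabla^2\phi|\big)\ls\eps^{-1}|\nabla\phi|+|\nabla^2\phi|.
\]
For $N=\Lambda^5$ we obtain $\eps^{-d-2}\int_{Q_1}|\FF|^2\ls\Lambda^{20}\eps^{-2}$. We use \eqref{Fout} for $\rho_0>\eps^{1/2}$ and sum over a covering by cylinders with bounded overlap. This gives
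\[
t_\eps\int_0^{t_\eps}\|\FF\|^2dt\ls t_\eps^2\Lambda^{20}\int\max\{\rho_0,\eps^{1/2}\}^{-4}\ls\eps^{5/2}\Lambda^{30},
\]
which completes the proof of \eqref{b3}.

If $\rho_0\le2R$, then $l(x_0)/P=d_\Gamma(x_0,t)+O(R^2)$. So \eqref{planar}, Lemma~\ref{oned} and \eqref{outer} show that
\begin{equation}\label{pointwise}
|\bc-c_A|\ls e^{-k(\tau-\tau_1)}+\eps N^2\,\mathbf 1_{\{\rho_0\le2K\eps N\}}+\eps^4\qquad\text{for }\tau\le N .
\end{equation}
For $N=\Lambda^5$ this is \eqref{b2}.

\emph{Step 4: Proof of \eqref{b4}.} Choose $N=C\Lambda$ so large that $e^{-k(N-\tau_1)}\le\eps^4$. Let $t_0=\eps^2N$ and $\bar u=\bc-c_A$. By \eqref{pointwise}, $\|\bar u(t_0)\|^2\ls\eps^3\Lambda^5$. By \eqref{b2}, $|\bar u|\ls\eps\Lambda^{10}$ on $[t_0,t_\eps]$.

Up to exponentially small terms, the residual of $c_A$ in \eqref{cbar} is
\[
\eps^{-1}\zeta\,\theta_0'(r/\eps)\,(\p_tr+\ve\cdot\nabla r-\Delta r).
\]
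The bracket is $O(|r|)$ by \eqref{l3}, so the residual is $O(\eps^{1/2})$ in $L^2(\Om)$. Testing the equation for $\bar u$ with $\bar u$ gives
\[
\frac12\frac d{dt}\|\bar u\|^2+Q(\bar u)\ls\eps^{-1}\Lambda^{10}\|\bar u\|^2+\eps^2\qquad\text{on }[t_0,t_\eps].
\]
Since $t_\eps\eps^{-1}\Lambda^{10}\to0$, Lemma~\ref{spec} and Gronwall's inequality yield the first part of \eqref{b4}. They also yield $\int_{t_0}^{t_\eps}Q(\bar u)\,dt\ls\eps^3\Lambda^5$. As $t_\eps-t_0\ge\frac12\eps^2\Lambda^5$, there is $t_*\in[t_0,t_\eps]$ with $Q(\bar u(t_*))\le C\eps$.

Finally we expand $E_I[c]=\int(e_\eps+\psi(c)\Div\xi)$ at $c_A$:
\[
E_I[\bc]\le E_I[c_A]+\int m_A\bar u+\frac\eps2Q(\bar u)+C\int\big(\bar u^2+\eps^{-1}|\bar u|^3\big).
\]
Here $m_A=-\eps\Delta c_A+\eps^{-1}f'(c_A)+\psi'(c_A)\Div\xi$ equals $\zeta\theta_0'(r/\eps)(\Div\xi-\Delta r)$ up to exponentially small terms. Thus $\|m_A\|\ls\eps^{3/2}$. Moreover $E_I[c_A]\ls\eps^2$ by \eqref{coerc}. So at time $t_*$ every term is at most $C\eps^2$.
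\end{proof}

\section{Proof of the Main Results}

\subsection{Stability and Proof of Theorem~\ref{stab}}

\begin{prop}\label{prop1}
There are $\lambda_1,T_1>0$ with the following property. Let $t_1\in[0,T_0)$ and $\lambda_*^2:=E^+(t_1)+\eps^2\le\lambda_1^2$. Divide $[t_1,T_0]$ into consecutive intervals of length $T_1$, the last one possibly shorter. For each such interval $I$ there is $\lambda\in[\eps,C\lambda_*]$ such that $E^+\le\lambda^2$ on $I$, and
\[
\int_I\big(\|\nabla\we\|^2+\cD\big)dt\ls\lambda^2\qquad\text{for }\we=\ve_\eps-\ve-\ze,
\]
where $\ze$ is the field from Theorem~\ref{corr}.
\end{prop}

\begin{proof}
We first work on an arbitrary interval on which $E^+\le\lambda^2$, where $\lambda\ge\eps$ is small. Let $\UU=\ve+\ze$. By \eqref{z1}, $\|\we\|\ls\lambda$.

\emph{Step 1: The relative energy identity.} We write
\[
\tfrac12\|\we\|^2+E_I[c]+\fd=(\mathcal E+\fd)-\int\ve_\eps\cdot\UU+\tfrac12\|\UU\|^2+\int\psi(c)\Div\xi
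\]
and differentiate. We use \eqref{defect}, equation \eqref{ns1} tested with $\UU$, the identities \eqref{stress} and \eqref{weaklim}, and \eqref{ns3}. This gives
\begin{align*}
\frac d{dt}\Big(\tfrac12\|\we\|^2+E_I[c]+\fd\Big)+\int2\nu(c)|D\we|^2
={}&-\int\big(2\nu(c)D\UU-2\nu(\chi)D\ve\big):D\we-\int\p_t\ze\cdot\we\\
&-\int\big((\ve_\eps-\ve)\cdot\nabla\ve+\ve_\eps\cdot\nabla\ze\big)\cdot\we+\mathcal I,
\end{align*}
where
\[
\mathcal I=-\int\Big(\frac{\mu^2}\eps+\mu\,\UU\cdot\nabla c+\p_t\xi\cdot\nabla\psi(c)+\Big(\ve_\eps\cdot\nabla\psi(c)+\frac{\psi'(c)\mu}\eps\Big)\Div\xi\Big)-\sigma\int_{\Gamma_t}H\no\cdot\we .
\]
The first two terms on the right are estimated in \eqref{z2} and \eqref{z3}. For the third, note that $\int(\ve_\eps\cdot\nabla\ze)\cdot\we=-\int(\ve_\eps\cdot\nabla\we)\cdot\ze$, and that $|\ve_\eps||\ze|\ls|\ve_\eps-\ve|+|\ze|$ by \eqref{z1}. So these three terms are bounded by $C\lambda(\|\nabla\we\|+\cD^{1/2})$.

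\emph{Step 2: The interface terms.} We use the relations
\[
\ve_\eps=\UU+\we,\qquad\frac\mu\eps+\UU\cdot\nabla c=\frac m\eps+Z_0+\ze\cdot\nabla c+\BB\cdot\nabla c,\qquad\Div\xi=-H\ \text{ on }\Gamma_t .
\]
They give
\[
\mathcal I=-\cD-\int m\,(Z_0+\ze\cdot\nabla c)-\int\Phi\,\we\cdot\nabla\Div\xi+\mathcal I_1,\qquad\mathcal I_1=-\int\big(m\,\BB\cdot\nabla c+\p_t\xi\cdot\nabla\psi(c)\big).
\]
By \eqref{line1}, \eqref{coerc} and \eqref{z1},
\[
\eps\|\ze\cdot\nabla c\|^2\ls\|\ze\|_{2,\infty}^2+\|\ze\|_{L^\infty}^2E\ls\lambda^2 .
\]
With \eqref{Z}, the second term of $\mathcal I$ is therefore $O(\lambda\cD^{1/2})$. The third is $O(\lambda\|\nabla\we\|)$ by \eqref{line1} and \eqref{trace}.

For $\mathcal I_1$ we use \eqref{stress} and the fact that the compactly supported field $\BB\cdot\nabla\xi+\xi\Div\BB-\xi\cdot\nabla\BB-\BB\Div\xi$ is divergence free. We obtain
\[
\mathcal I_1=\int\big(e_\eps-\xi\cdot\nabla\psi(c)\big)\Div\BB-\int\nabla c\cdot(\nabla\BB)\qq-\int D_t\xi\cdot\nabla\psi(c).
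\]
Now insert $\eps\nabla c=\qq+\psi'(c)\xi$. By the first line of \eqref{calib}, the last two integrals add up to $-\eps^{-1}\int\qq\cdot(\nabla\BB)\qq$. Hence $|\mathcal I_1|\ls\lambda^2$.

Next, \eqref{Phi} and $D_t\vartheta=0$ give
\[
\frac d{dt}E_B=\int\Phi\vartheta\Div\BB+\int\vartheta\psi'(c)Z+\int\Phi\,(\ve_\eps-\ve)\cdot\nabla\vartheta\ls\lambda\big(\lambda+\cD^{1/2}+\|\nabla\we\|\big).
\]
Here we used $\vartheta=0$ on $\Gamma_t$ to integrate by parts, and then \eqref{coerc}, \eqref{Z}, \eqref{line1} and $\|\ve_\eps-\ve\|_{2,\infty}\ls\lambda+\|\nabla\we\|$.

\emph{Step 3: Continuation.} Let $\tilde E=\frac12\|\we\|^2+E_I[c]+E_B+\fd$. By the inequalities of Korn and Young,
\begin{equation}\label{gron}
\frac d{dt}\tilde E+k\big(\|\nabla\we\|^2+\cD\big)\le C_2\lambda^2 .
\end{equation}
By the first bound in \eqref{z1}, the quantities $\tilde E+\eps^2$ and $E^++\eps^2$ agree up to a factor $C_1\ge1$. Neither $C_1$ nor $C_2$ depends on $\lambda$.

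Choose $\lambda=2C_1\lambda_*$ and $T_1=(4C_1C_2)^{-1}$. As long as $E^+\le\lambda^2$ and $t\le t_1+T_1$, we get
\[
E^+(t)+\eps^2\le C_1^2\lambda_*^2+C_1C_2\lambda^2T_1=\tfrac12\lambda^2 .
\]
Since $E^+$ is continuous, this holds on the whole first interval, and \eqref{gron} gives the integral bound there. We repeat the argument at most $T_0/T_1+1$ times. For small $\lambda_1$, all values of $\lambda$ that occur are admissible in Theorem~\ref{corr}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stab}]
Apply Proposition~\ref{prop1} with $t_1=0$, where $\fd(0)=0$. The bounds for $c_\eps-\chi$ and for $\nabla(\ve_\eps-\ve)=\nabla\we+\nabla\ze$ follow from \eqref{z1}.
\end{proof}

\subsection{The Error in the Initial Layer}\label{s:layer}

\begin{prop}\label{prop2}
Let Assumption~\ref{ass} hold. Put $u=c_\eps-\bc$, $\tw=\ve_\eps-\ve$ and $\hat E=\frac12\|\tw\|^2+\frac\eps2\|\nabla u\|^2+\fd$. Then
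\[
\sup_{[0,t_\eps]}\hat E+\int_0^{t_\eps}\|\nabla\tw\|^2dt\ls\eps^2,\qquad\sup_{[0,t_\eps]}\|u\|\ls\eps^{15/8}.
\]
\end{prop}

\begin{proof}
We have $u(0)=0$ and $u\in C([0,T_0];L^2)$. Let $T_\eps\le t_\eps$ be maximal such that $\|u\|\le\eps^{7/4}$ on $[0,T_\eps]$. We work on this interval.

\emph{Step 1: The order parameter.} We show that, for a suitable $\gamma$,
\begin{equation}\label{uest}
\sup_{[0,T_\eps]}\|u\|\ls\eps^{7/8}\sup_{[0,T_\eps]}\|\tw\| .
\end{equation}
The function $u$ vanishes on $\p\Om$, satisfies $|u|\le2$, and solves
\[
\p_tu+\ve\cdot\nabla u-\Delta u+\eps^{-2}f''(\bc)u=-\tw\cdot\nabla(\bc+u)+O(\eps^{-2}u^2).
\]
By the inequalities of H\"older, Sobolev and Young, and since $\|u\|^4\le\eps^7$,
\begin{equation}\label{cubic}
C\eps^{-2}\int|u|^3\le C'\eps^{-2}\|u\|^{3/2}\|\nabla u\|^{3/2}\le\Lambda^{-5}\|\nabla u\|^2+C''\Lambda^{15}\eps^{-1}\|u\|^2 .
\end{equation}

For $\tau\le\tau_1$ we use the weight $\omega(\bc)=e^{-K_0\bc^2}$, with $K_0$ from Lemma~\ref{ode}. By \eqref{cbar} and integration by parts,
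\begin{align*}
\frac12\frac d{dt}\int\omega u^2+\int\omega|\nabla u|^2\le{}&\eps^{-2}\int\big(K_0\bc f'(\bc)-f''(\bc)\big)\omega u^2-\int\Big(2\omega'u\nabla u\cdot\nabla\bc+\frac{\omega''}2|\nabla\bc|^2u^2\Big)\\
&+\int\Big(\frac{\omega'}2u^2-\omega u\Big)\tw\cdot\nabla\bc+C\eps^{-2}\int|u|^3 .
\end{align*}
By \eqref{K0} and \eqref{cubic}, the norm $n=(\int\omega u^2)^{1/2}$ therefore satisfies
\[
\frac{dn}{dt}\le\eps^{-2}\big(a+C\eps^2\|\nabla\bc\|_{L^\infty}^2+\Lambda^{-5}\big)n+C\|\nabla\bc\|_{L^\infty}\|\tw\| .
\]
By \eqref{b1},
\[
\int_0^{\tau_1}\eps^2\|\nabla\bc\|_{L^\infty}^2\,d\tau\ls\int_0^{\tau_1}\min\big\{1,\Lambda^{10}(\eps/\ell)^2e^{2a\tau}\big\}d\tau\ls1+\ln\Lambda+\gamma\Lambda,
\]
with constants independent of $\gamma$. Gronwall's inequality and \eqref{b1} give
\[
n\ls\Lambda^C\eps^{-C\gamma}\,\ell^{-1}e^{a\tau_1}\,t_\eps\sup\|\tw\|\ls\Lambda^{C_3}\eps^{1-C_3\gamma}\sup\|\tw\|
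\]
for some $C_3\ge1$ independent of $\gamma$. We fix $\gamma=1/(16C_3)$. Then the bound \eqref{uest} holds for $\tau\le\tau_1$.

For $\tau\ge\tau_1$ we test with $u$ and replace $f''(\bc)$ by $f''(c_A)$ with the aid of \eqref{b2}. Lemma~\ref{spec}, applied to $(1-\Lambda^{-5})Q(u)$, gives
\[
Q(u)\ge\Lambda^{-5}\|\nabla u\|^2-C\eps^{-2}\Lambda^{-5}\|u\|^2 .
\]
Together with \eqref{cubic} we obtain
\[
\frac d{dt}\|u\|\ls\eps^{-2}\big(e^{-k(\tau-\tau_1)}+\Lambda^{-5}\big)\|u\|+\eps^{-1}\|\tw\| .
\]
The coefficient of $\|u\|$ has a bounded integral over $[\eps^2\tau_1,t_\eps]$, and $\eps^{-1}t_\eps\le\eps^{7/8}$. This proves \eqref{uest}.

\emph{Step 2: The velocity.} We write
\[
\hat E=(\mathcal E+\fd)-\int\frac{f(c)}\eps-\int\ve_\eps\cdot\ve+\tfrac12\|\ve\|^2-\eps\int\nabla c\cdot\nabla\bc+\tfrac\eps2\|\nabla\bc\|^2 .
\]
Each term is absolutely continuous, since $\p_tc\in L^{8/5}(L^2)$ and $\bc\in W^{2,1}_p$ for all $p<\infty$. We differentiate, using \eqref{defect}, equation \eqref{ns1} tested with $\ve$, and \eqref{weaklim}, \eqref{ns3}, \eqref{cbar}. The capillary and transport terms add up to $\eps\int(\ve\cdot\nabla u\,\Delta u-\tw\cdot\nabla c\,\Delta\bc)$. We insert $c=\bc+u$ and integrate by parts to get
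\begin{align*}
\frac{d\hat E}{dt}+\int2\nu(c)|D\tw|^2+\eps\|\Delta u\|^2={}&-\int2\big(\nu(c)-\nu(\chi)\big)D\ve:D\tw-\int(\tw\cdot\nabla\ve+\FF)\cdot\tw\\
&-\sigma\int_{\Gamma_t}H\no\cdot\tw+\eps\int(\nabla u\otimes\nabla\bc+\nabla\bc\otimes\nabla u):\nabla\tw\\
&+\int\Big(\eps\,\ve\cdot\nabla u+\eps\,\tw\cdot\nabla\bc+\frac{f'(c)-f'(\bc)}\eps\Big)\Delta u .
\end{align*}
By \eqref{trace}, the surface term is at most
\[
C\|\tw\|^{1/2}\|\nabla\tw\|^{1/2}\le\tfrac14(\min\nu)\|\nabla\tw\|^2+C\big(\eps^{-1}\|\tw\|^2+\eps^{1/2}\big).
\]
With $\eps|\nabla\bc|\ls1$, $\eps^{-1}\le t_\eps^{-1}$ and Young's inequality we arrive at
\[
\frac{d\hat E}{dt}+k\|\nabla\tw\|^2\le C\Big(\frac{\hat E}{t_\eps}+\eps^{-3}\|u\|^2+\|\bc-\chi\|^2+t_\eps\|\FF\|^2+\eps^{1/2}\Big).
\]
Now (A3), \eqref{b3}, \eqref{uest} and Gronwall's inequality give
\[
\sup_{[0,T_\eps]}\hat E+\int_0^{T_\eps}\|\nabla\tw\|^2dt\ls\eps^2+\eps^{3/4}\Lambda^5\sup_{[0,T_\eps]}\hat E .
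\]
The last term is absorbed for small $\eps$. Then \eqref{uest} gives $\|u\|\le C\eps^{15/8}<\eps^{7/4}$ on $[0,T_\eps]$. Hence $T_\eps=t_\eps$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

Proposition~\ref{prop2} gives the estimates for the velocity on $[0,t_\eps]$. Together with \eqref{b4} it also gives
\begin{equation}\label{ccA}
\|c_\eps-c_A\|\ls\eps^{3/2}\Lambda^{5/2}\qquad\text{on }[t_0,t_\eps].
\end{equation}
Hence $\|c_\eps-\chi\|_{L^1}\ls\eps$ on $[t_0,t_\eps]$.

Consider now the time $t_*$. By \eqref{coerc} and the Lipschitz continuity of $\psi'$,
\[
E_I[c_\eps]\ls E_I[\bc]+\eps\|\nabla u\|^2+\eps^{-1}\|u\|^2\ls\eps^2,\qquad E_B\ls\int|c_A-\chi|^2|\vartheta|+\|c_\eps-c_A\|^2\ls\eps^2 .
\]
Moreover $\frac12\|\tw\|^2+\fd\le\hat E\ls\eps^2$. Thus $E^+(t_*)\ls\eps^2$, and Proposition~\ref{prop1} applies with $t_1=t_*$ and $\lambda_*\ls\eps$. With \eqref{z1} it yields \eqref{m1}, \eqref{m2} and $E\ls\eps^2$ on $[t_*,T_0]$. Since $t_*\le t_\eps$ and $t_0\ls\eps^2\Lambda$, the theorem is proved.\qed

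\subsection{Proof of Theorem~\ref{opt}}

On $[t_*,T_0]$ we use the intervals of Proposition~\ref{prop1}, on each of which $\eps\le\lambda\ls\eps$. By that proposition and \eqref{z1},
\begin{equation}\label{rest}
\int_{t_*}^{T_0}\big(\|\nabla(\ve_\eps-\ve-\ze_0)\|^2+\cD\big)dt\ls\eps^2 .
\end{equation}

(i) At each time, $\fe\ls\eps^2$ on at least half of $\Sigma$. On these normal lines $c$ has a zero in $(-\frac\delta2,\frac\delta2)$, as in the proof of Lemma~\ref{line}, and $\int\eps|\p_rc|^2dr\ls1$ by \eqref{line1}. Hence $|c|\le\frac12$ on an interval of length $k\eps$.

(ii) By \eqref{rest}, \eqref{gradz} and \eqref{rho}, we have $\nabla(\ve_\eps-\ve)=\zeta b\,\sg\otimes\no+O(\eps)$ in $L^2(\Om\times(t_*,T_0))$. Since $\nu$ is not constant, it stays away from both $\nu^+$ and $\nu^-$ on some subinterval of $(-1,1)$. Therefore $\int\zeta^2b^2\,dr\ge k\eps$ wherever $|h_\lambda|\le\frac\delta2$. By \eqref{rho}, this condition fails only on a set of measure $O(\eps^2)$.

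(iii) Fix $\phi\in C^\infty(\Sigma)$ with $\int_\Sigma\phi\,ds=1$, supported where $\sg(\cdot,0)\ne0$. For small $T\le T_1$ and $\delta'\in(0,\frac\delta2)$ define
\[
\mathcal J(\mathbf y)=\frac1{T\delta'}\int_{t_*}^{t_*+T}\!\!\int_\Sigma\int_{\delta'}^{2\delta'}\frac{\phi\,\sg}{|\sg|^2}\cdot\big(\mathbf y(r,s,t)-\mathbf y(-r,s,t)\big)\,dr\,ds\,dt .
\]
With norms in $L^2(\Om\times(t_*,t_*+T))$, we have
\begin{equation}\label{J}
|\mathcal J(\mathbf y)|\le C_{T,\delta'}\|\mathbf y\|_{L^2},\qquad|\mathcal J(\mathbf y)|\le C_T\sqrt{\delta'}\,\|\nabla\mathbf y\|_{L^2}.
\end{equation}
A change of variables shows that $\int_\R b(r,h)\,dr=\eps\kappa+(1/\nu^--1/\nu^+)h$. Moreover $\int_{|r|\ge\delta'}|b|\,dr\ls\varrho^2/\delta'$, as in \eqref{cstar}. With \eqref{rho} we get
\[
\mathcal J(\ze_0)=\eps\kappa+\Big(\frac1{\nu^-}-\frac1{\nu^+}\Big)\frac1T\int_{t_*}^{t_*+T}\!\!\int_\Sigma\phi h\,ds\,dt+O(\eps^2/\delta').
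\]
The height function of $c_A$ vanishes, because $\psi(\chi)-\psi(c_A)$ is odd in $r$. So \eqref{ccA} gives $\|h(t_*)\|_{L^1(\Sigma)}=o(\eps)$. By \eqref{dth} and \eqref{rest}, it follows that
\[
\Big|\int_\Sigma\phi h\,ds\Big|\le C\eps\sqrt T+o(\eps)\qquad\text{on }[t_*,t_*+T].
\]
Using \eqref{rest} and the second bound in \eqref{J}, we conclude that
\[
|\mathcal J(\ve_\eps-\ve)|\ge\eps\big(|\kappa|-C\sqrt T-C_T\sqrt{\delta'}-o(1)\big).
\]
We choose first $T$ and then $\delta'$ small. The first bound in \eqref{J} then gives the claim.\qed

\appendix
\section{Two One-Dimensional Problems}

\begin{lem}\label{ode}
There is $K_0>0$ such that
\begin{equation}\label{K0}
K_0cf'(c)-f''(c)\le a\qquad\text{for all }c\in[-1,1].
\end{equation}
The flow $Y(\tau,y)$ of $\p_\tau Y=-f'(Y)$, $Y(0,y)=y\in[-1,1]$, is odd in $y$ and satisfies $0<\p_yY\ls\min\{e^{a\tau},|y|^{-1}\}$ for $\tau\ge0$. For every $\gamma\in(0,1)$ there are $C,k>0$ such that
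\[
1-Y(\tau,y)\le C\exp\Big(-k\Big(\tau-\frac{1+\gamma}a|\ln y|\Big)\Big)\qquad\text{for all }y\in(0,1],\ \tau\ge0 .
\]
\end{lem}

\begin{proof}
Choose $y_0<1$ such that $f''>0$ on $[y_0,1]$. For $|c|\ge y_0$ the left-hand side of \eqref{K0} is negative. For $|c|\le y_0$ we have $cf'(c)\le-kc^2$ and $-f''(c)\le a+Cc^2$. This gives \eqref{K0}.

By \eqref{K0}, the positive function $e^{-K_0Y^2/2}\p_yY$ has logarithmic derivative at most $a$ in $\tau$. Thus $\p_yY\ls e^{a\tau}$. For $0<y\le y_0$ we have $\p_yY=f'(Y)/f'(y)\ls1/y$, and for $y\ge y_0$ we have $\p_yY\le1$.

Finally, $-f'(c)\ge\frac a{1+\gamma}c$ on some interval $[0,k_1]$. So $Y\ge k_1$ at time $\frac{1+\gamma}a|\ln y|$. From then on $1-Y$ decays exponentially.
\end{proof}

We use the following case of a theorem of Fife and McLeod \cite[Theorem~3.1]{FM}. Let $f$ satisfy \eqref{f}, and let $\Theta$ solve
\begin{equation}\label{ac1}
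\p_\tau\Theta=\p_\rho^2\Theta-f'(\Theta)\qquad\text{in }\R\times(0,\infty).
\end{equation}
Suppose that the initial datum is continuous with values in $[-1,1]$, has a negative upper limit at $-\infty$, and has a positive lower limit at $+\infty$. Then $\Theta$ converges to a translate of $\theta_0$, uniformly in $\rho$ and exponentially fast in $\tau$. If the datum is odd, the limit is therefore $\theta_0$ itself.

\begin{lem}\label{oned}
Let $P$ range over a compact subset of $(0,\infty)$, and let $\Theta$ solve \eqref{ac1} with $\Theta(0,\rho)=G(P\eps\rho/\ell)$. Then $\Theta$ is odd and non-decreasing in $\rho$, the derivatives $\p_\rho\Theta$ and $\p_\rho^2\Theta$ are uniformly bounded, and
\[
\sup_{\rho\in\R}|\Theta(\tau,\rho)-\theta_0(\rho)|\ls e^{-k(\tau-\tau_1)} .
\]
\end{lem}

\begin{proof}
Oddness follows from uniqueness and monotonicity from the comparison principle. The derivative bounds follow from Schauder estimates, since the initial data are uniformly bounded in $C^3$.

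Choose $k_1,k_2>0$ such that $-f'(c)\ge(\frac a{1+\gamma}+k_2^2)c$ on $[0,k_1]$. We have $G(z)\ge k\min\{z,1\}$ for $z\ge0$, and $\eps\le\ell$. So there is a fixed $k_3\in(0,k_1]$ such that
\[
k_3\,\frac\eps\ell\,e^{a\tau/(1+\gamma)}\sin(k_2\rho)
\]
lies below $\Theta$ on the parabolic boundary of $\{0<\rho<\pi/k_2,\ 0<\tau<\tau_1\}$. Its amplitude equals $k_3$ at $\tau=\tau_1$, so it is a subsolution in this set. By comparison and monotonicity,
\[
k_3\sin\big(\min\{k_2\rho,\tfrac\pi2\}\big)\le\Theta(\tau_1,\rho)\le\min\{C\rho,1\}\qquad\text{for }\rho\ge0 .
\]
Extend the two bounds to odd functions, and solve \eqref{ac1} with these data from time $\tau_1$ on. All three solutions vanish at $\rho=0$, so they remain ordered on $\rho\ge0$. The two data do not depend on $\eps$, $\ell$ or $P$. Hence the theorem of Fife and McLeod gives the estimate for $\tau\ge\tau_1$. For $\tau\le\tau_1$ it is trivial.
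\end{proof}

\end{document}
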